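# Normal lax extensions: the weakest pullback conditions, and why limits cannot decide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Hofmann, Nora, Schröder and Wild gave two pullback preservation conditions under which a set functor has a normal lax extension. They asked for a necessary and sufficient criterion in terms of limit preservation. We strictly weaken both conditions, and prove that for finitary functors every sufficient class of pullbacks forces one of our two conditions. We then answer their question negatively, by constructing two functors that preserve and weakly preserve exactly the same limits, only one of which has a normal lax extension. An exact criterion does exist up to subfunctors, and we prove it for all set functors.

## 1. Introduction

All functors are endofunctors of Set. We write $s\cdot r$ for the relation "first $r$, then $s$", and $r^\circ$ for the converse of $r$.

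A *lax extension* of $F$ assigns to each relation $r\subseteq X\times Y$ a relation $Lr\subseteq FX\times FY$, monotonically in $r$, so that
$$Ls\cdot Lr\subseteq L(s\cdot r),\qquad Ff\subseteq Lf,\qquad (Ff)^\circ\subseteq L(f^\circ)$$
for all composable relations $r,s$ and all maps $f$. It is *normal* if $L1_X=1_{FX}$ for all $X$. We call $F$ **extendable** if it has a normal lax extension. Such extensions provide notions of bisimulation that capture behavioural equivalence and are closed under composition [2, 3].

### Previously known results

Functors that weakly preserve pullbacks are extendable, by Barr's construction [4]. Marti and Venema [3] related extendability of finitary functors to separating sets of monotone predicate liftings; see [5] for arbitrary functors.

The best preservation criteria known to me are those of Goncharov, Hofmann, Nora, Schröder and Wild [1]. Call a pullback *1/4-iso* if one of its projections is bijective, and *surjective* (4/4-epi in [1]) if all four maps are surjective.

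- A functor that preserves inverse images is extendable [1, Thm. 4.22].
- A functor that weakly preserves 1/4-iso pullbacks and surjective pullbacks is extendable [1, Thm. 4.16].
- Preservation of 1/4-iso pullbacks is necessary but not sufficient [1, Cor. 3.13, Ex. 4.12].

The main problem left open in [1] is "to give a necessary and sufficient criterion for the existence of normal lax extensions in terms of limit preservation". The sequel [2] shows that functors preserving inverse images have a greatest normal lax extension.

### New results

Consider the pullback $P$ of $X\xrightarrow{f}Z\xleftarrow{g}Y$. The **type** of a point $z\in Z$ is the pair of cardinals $(|f^{-1}z|,|g^{-1}z|)$. Define three classes of pullbacks with $P\neq\emptyset$ by the types they allow, where $m$ is a cardinal that may depend on the point:

- $\mathcal I$ allows the types $(1,1)$ and $(m,0)$.
- $\mathcal V$ allows the types $(1,1)$, $(2,1)$ and $(m,0)$.
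- $\mathcal S$ allows the types $(m,1)$ and $(1,m)$, with $m\ge1$.

These are special cases of 1/4-iso pullbacks, inverse images and surjective pullbacks, respectively.

**Theorem 1 (existence).** *A functor that preserves injections is extendable if it weakly preserves either (a) $\mathcal V$ or (b) $\mathcal I\cup\mathcal S$.*

The hypotheses of [1] imply preservation of injections, so Theorem 1 contains both existence theorems of [1]. Both improvements are strict (Section 3).

For a poset $\Lambda$ and $s,t\in F\Lambda$, write $s\preceq t$, and call this a *step*, if $s$ and $t$ are the two projections of an element of $F(\le)$. Let $\sqsubseteq$ be the transitive closure of $\preceq$. Let $X^\flat=X+\{\bot,\top\}$ be the complete lattice obtained by adding a bottom and a top to the antichain $X$, with inclusion $i:X\to X^\flat$.

**Theorem 2 (exact criteria).** *For any functor $F$, the following are equivalent.*

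1. *$F$ is extendable.*
2. *For all $X$ and $a,b\in FX$, if $Fi(a)\sqsubseteq Fi(b)$ in $FX^\flat$, then $a=b$.*
3. *$F$ embeds in a functor that weakly preserves 1/4-iso pullbacks and surjective pullbacks.*

For finitary functors, (1)⇔(3) is implicit in [3] together with the introduction of [1]. Here no size restriction is needed. The next theorem shows that passing to a larger functor cannot be avoided.

**Theorem 3 (no limit criterion).** *There are finitary functors $F_+$ and $F_-$, both preserving finite sets, with the following properties.*

- *$F_+$ is extendable and $F_-$ is not.*
- *For every diagram $D$ in Set and every cone over $D$ with vertex $V$, the comparison map $F_+V\to\lim F_+D$ is surjective if and only if $F_-V\to\lim F_-D$ is. The same holds with "injective" in place of "surjective".*

So $F_+$ and $F_-$ preserve the same limits and weakly preserve the same limits. The criterion asked for in [1] therefore does not exist.

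Finally we classify the sufficient pullback conditions. Let $\mathcal K$ be any class of pullbacks, without loss of generality closed under exchanging $f$ and $g$. For a member of $\mathcal K$, put $C=fX\cap gY$ and $A=f^{-1}C$. Define:

- $\kappa_1=\sup|A|$, over members with a point of type $({\ge}2,0)$;
- $\kappa_2=\sup|A|$, over members with a point of type $({\ge}1,0)$ and a point of type $({\ge}2,{\ge}1)$;
- $\kappa_3=\sup|C|$, over members with two distinct points of types $({\ge}2,{\ge}1)$ and $({\ge}1,{\ge}2)$.

Suprema are taken in $\mathbb N\cup\{\infty\}$, with infinite cardinals counted as $\infty$ and $\sup\emptyset=0$. Call a functor **tame** if it is finitary and preserves injections.

**Theorem 4 (optimality).** *The following are equivalent.*

1. *Every tame functor that weakly preserves $\mathcal K$ is extendable.*
2. *Either $\kappa_1\ge1$ and $\kappa_2=\infty$, or $\kappa_1=\kappa_3=\infty$.*
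3. *Either all tame functors that weakly preserve $\mathcal K$ weakly preserve $\mathcal V$, or all of them weakly preserve $\mathcal I\cup\mathcal S$.*

Thus, for tame functors, Theorem 1 cannot be improved by choosing other pullbacks.

## 2. Preliminaries

We abbreviate $Fh(t)$ to $ht$. Given a pullback as above, a pair $(p,q)\in FX\times FY$ is *compatible* if $fp=gq$. An *amalgam* of the pair is an element of $FP$ with projections $p$ and $q$. Weak preservation means that every compatible pair has an amalgam.

An element $t\in FX$ **lives on** $A\subseteq X$ if it lies in the image of $FA\to FX$. If $A\ne\emptyset$ and $\rho:X\to X$ is a retraction onto $A$, this is equivalent to $\rho t=t$. Hence, for nonempty $A$, the notion is unchanged on passing to a subfunctor containing $t$. Composing two retractions gives Trnková's lemma [6]:

**(T)** If $t$ lives on $A$ and on $B$, and $A\cap B\neq\emptyset$, then $t$ lives on $A\cap B$.

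Weak preservation of a nonempty inverse image $f^{-1}B$ says that if $ft$ lives on $B$, then $t$ lives on $f^{-1}B$. The class $\mathcal I$ is the case where $f$ is *bijective over $B$*, meaning that each point of $B$ has exactly one preimage. If in addition $f$ is injective, the implication holds for every functor, since $Ff$ is then injective.

The Barr lifting of a relation $r$ is $\bar Fr=\{(\pi_1w,\pi_2w):w\in Fr\}$. We call $w$ a *witness*. Every lax extension contains $\bar F$. We use two standard facts.

**(B1)** If $\varphi,\psi$ are maps on $W$ with $\varphi(x)\mathrel r\psi(x)$ for all $x$, then $\varphi t\mathrel{\bar Fr}\psi t$ for all $t\in FW$. Hence maps that carry $r$ into $s$ carry $\bar Fr$ into $\bar Fs$.

**(B2)** For $r\subseteq X\times Y$ and $s\subseteq Y\times Z$, we have $\bar F(s\cdot r)\subseteq\bar Fs\cdot\bar Fr$. Equality holds if $F$ weakly preserves the pullback of the projections $r\to Y\leftarrow s$.

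For the inclusion in (B2), choose a middle element for each pair in $s\cdot r$. For equality, amalgamate the two witnesses. In this pullback, the type of $y$ consists of its number of $r$-predecessors and its number of $s$-successors.

By (B1), $\sqsubseteq$ is a preorder and monotone maps preserve it. Also $\varphi t\sqsubseteq\psi t$ whenever $\varphi\le\psi$ pointwise. This is the preorder used to construct posetifications [7].

We use the following results of [1].

**(K1)** [1, Cor. 3.13] Extendable functors preserve 1/4-iso pullbacks.

**(K2)** [1, Cor. 4.5] $F$ is extendable if and only if $r_m\cdots r_1=1_X$ always implies $\bar Fr_m\cdots\bar Fr_1\subseteq1_{FX}$.

By (K2), subfunctors and sums of extendable functors are extendable.

The next lemma reduces (K2) to the powers of a single relation. It develops the idea of adjoining two points from [1, Lemma 4.13].

**Lemma 5.** *Conditions (1) and (2) of Theorem 2 are equivalent. Moreover, if $F$ is extendable and $j:X\to\Lambda$ embeds $X$ as an antichain in a poset, then $ja\sqsubseteq jb$ implies $a=b$.*

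*Proof.* For the last claim, apply (K2) to the sequence $j,\le,\dots,\le,j^\circ$, whose composite is $1_X$. This also proves (1)⇒(2).

Assume (2). Let $r_k\subseteq X_{k-1}\times X_k$, for $1\le k\le m$, have composite $1_X$, and let $a_{k-1}\mathrel{\bar Fr_k}a_k$. Define $h_k:X_k\to X^\flat$ by
$$h_k(y)=\sup\{x\in X: x\mathrel{(r_k\cdots r_1)}y\}.$$
Then $h_0=h_m=i$, and $y\mathrel{r_k}y'$ implies $h_{k-1}(y)\le h_k(y')$. By (B1), $h_{k-1}a_{k-1}\preceq h_ka_k$. So $ia_0\sqsubseteq ia_m$, and hence $a_0=a_m$. Now apply (K2). ∎

## 3. Proof of Theorem 1

Let $ia=c_0\preceq\dots\preceq c_m=ib$ in $FX^\flat$. If $X=\emptyset$, note that all $c_k$ have the same image in $F1$. Then $a=b$, because $F\emptyset\to F1$ is injective. So assume $X\ne\emptyset$. It suffices to prove $ia=ib$.

Under either hypothesis, $F$ weakly preserves $\mathcal I$. This yields the following.

> **(∗)** Let $r$ be a relation on $X^\flat$. If each $x\in X$ is its own unique $r$-successor, then $ia\mathrel{\bar Fr}c$ implies $c=ia$. If each $x\in X$ is its own unique $r$-predecessor, then $c\mathrel{\bar Fr}ib$ implies $c=ib$.

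Indeed, in the first case $\pi_1:r\to X^\flat$ is bijective over $X$. So the witness lives on the diagonal of $X$, where $\pi_1=\pi_2$. The second case is symmetric.

**(a)** Put $U=X\cup\{\top\}$, and let $r$ be the restriction of $\le$ to $U$. The first projection of $\le$ has fibres of size 1 or 2 over $U$, and the preimage of $U$ is $r$. So if $c_{k-1}$ lives on $U$, then the witness of $c_{k-1}\preceq c_k$ lives on $r$. It follows that $c_{k-1}\mathrel{\bar Fr}c_k$ and that $c_k$ lives on $U$. By induction this holds for all $k$. Applying (∗) backwards from $c_m$ gives $c_0=ib$.

**(b)** Let $\Delta$ be the diagonal of $X^\flat$, and put
$$d=\Delta\cup(\{\bot\}\times X^\flat),\qquad e=\Delta\cup(X^\flat\times\{\top\}).$$
Then $d\cdot d=d$, $e\cdot e=e$ and $d\cdot e=e\cdot d={\le}$. With $\lambda=|X^\flat|$, the pullbacks in (B2) have the following types.

| Composite | at $\bot$ | at $x\in X$ | at $\top$ |
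|---|---|---|---|
| $d\cdot d$ | $(1,\lambda)$ | $(2,1)$ | $(2,1)$ |
| $e\cdot e$ | $(1,2)$ | $(1,2)$ | $(\lambda,1)$ |
| $d\cdot e$ | $(1,\lambda)$ | $(1,1)$ | $(\lambda,1)$ |

All three belong to $\mathcal S$. Writing $D=\bar Fd$ and $E=\bar Fe$, we obtain
$$D\cdot D=D,\qquad E\cdot E=E,\qquad D\cdot E=\bar F({\le})\subseteq E\cdot D.$$
Therefore $E\cdot D\cdot E\cdot D\subseteq E\cdot E\cdot D\cdot D=E\cdot D$. So $E\cdot D$ is transitive and contains $\preceq$. Hence $ia\mathrel Dc\mathrel Eib$ for some $c$, and (∗) gives $ia=c=ib$. ∎

**Strictness.** We use two functors from [1, Ex. 3.10 and Cor. 3.9].

- The monotone neighbourhood functor $\mathcal M$ weakly preserves 1/4-iso and surjective pullbacks. It fails to preserve the inverse image with types $(2,1),(1,0)$.
- The functor $\mathcal W$ of finitely supported weightings in the monoid $\{0,1,2\}$, with addition truncated at 2, preserves inverse images. It does not weakly preserve surjective pullbacks.

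The functor $\mathcal W$ does weakly preserve $\mathcal S$. Over a point of type $(m,1)$, copy the weights of $p$ to $P$. Over a point of type $(1,m)$, copy those of $q$. So $\mathcal M+\mathcal W$ satisfies (b), but neither hypothesis of [1].

For (a), let $RX$ be the quotient of $X^{\mathbb N}\times X$ that identifies $(s,y)$ with $(s,y')$ whenever $s$ has finite image. Suppose $f$ has finite fibres over $B$, and $(fs,fy)$ lives on $B$. Then $s$ takes its values in $f^{-1}B$. If $s$ has finite image, we may replace $y$ by $s_0$. Otherwise $fs$ has infinite image, so $fy\in B$. Thus $R$ weakly preserves $\mathcal V$.

However, $R$ does not preserve the inverse image of $\{0\}$ under the map $\mathbb N+\{y\}\to\{0,1\}$ that sends only $y$ to 1: consider $(s,y)$ with $s$ the inclusion of $\mathbb N$. So $R+\mathcal W$ satisfies (a), but neither hypothesis of [1]. For tame functors, (a) is equivalent to preservation of nonempty inverse images, as Section 6.1 shows.

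## 4. Proof of Theorem 2

Lemma 5 gives (1)⇔(2). The implication (3)⇒(1) follows from Theorem 1(b) and closure under subfunctors.

For (1)⇒(3), order the powerset $\mathcal PX$ by inclusion. For $f:X\to Y$, let $f^*$ be the preimage map, $f_!$ the image map, and $f_*(A)=\{y:f^{-1}y\subseteq A\}$. These maps are monotone and satisfy
$$f^*f_*\le\mathrm{id}\le f^*f_!,\qquad f_!f^*\le\mathrm{id}.$$
Define a functor $G$ by
$$GX=\{\text{up-closed subsets of }(F\mathcal PX,\sqsubseteq)\},\qquad Gf(\alpha)=\{t\in F\mathcal PY: f^*t\in\alpha\}.$$
For $F=\mathrm{Id}$ this is $\mathcal M$. The treatment of surjective pullbacks below generalizes the one for $\mathcal M$ in [1, 8].

*The embedding.* Let $\eta(x)=\{x\}$, and send $a\in FX$ to $\{t:\eta a\sqsubseteq t\}$. By the displayed inequalities, $\eta a\sqsubseteq f^*t$ if and only if $f_!\eta a\sqsubseteq t$. Since $f_!\eta=\eta f$, this defines a natural transformation $F\to G$. It is injective by Lemma 5.

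*Pullbacks.* Every pullback satisfies $(\pi_2)_*\pi_1^*=g^*f_*$ and $(\pi_2)_!\pi_1^*=g^*f_!$. Let $\alpha\in GX$ and $\beta\in GY$ be compatible, so that $f^*t\in\alpha\iff g^*t\in\beta$ for all $t\in F\mathcal PZ$. For $s\in F\mathcal PX$, taking $t=f_*s$ and $t=f_!s$ gives
$$(\pi_2)_*\pi_1^*s\in\beta\ \Longrightarrow\ s\in\alpha\ \Longrightarrow\ (\pi_2)_!\pi_1^*s\in\beta.\tag{1}$$

If $\pi_2$ is bijective, then $(\pi_2)_*=(\pi_2)_!$. By (1), the set $\{t:(\pi_2)_*t\in\beta\}$ is then an amalgam.

If the pullback is surjective, put
$$\gamma=\{t\in F\mathcal PP:(\pi_1)_*t\in\alpha\ \text{ or }\ (\pi_2)_*t\in\beta\}.$$
This set is up-closed. Since $(\pi_1)_*\pi_1^*=\mathrm{id}$, the first implication in (1) gives $G\pi_1(\gamma)=\alpha$. Symmetrically, $G\pi_2(\gamma)=\beta$. ∎

## 5. Proof of Theorem 3

Fix $n\ge4$ and $N\ge2$. Let $HX$ be the set of formal terms
$$\tau_j(\bar x;u,w,v)\qquad(1\le j\le n,\ \ \bar x\in X^N,\ \ u,w,v\in X)$$
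modulo the equivalence relation generated by the following rules.

- **(H0)** If $\bar x$ has a repeated entry, all terms with parameter tuple $\bar x$ are identified. Their class is denoted $\langle\bar x\rangle$.
- **(H1)** $\tau_1(\bar x;z,x_1,x_2)$ does not depend on $z$. Its class is denoted $a(\bar x)$.
- **(H2)** $\tau_j(\bar x;u,v,v)=\tau_{j+1}(\bar x;u,u,v)$ for $1\le j<n$.
- **(H3)** $\tau_n(\bar x;x_1,x_2,z)$ does not depend on $z$. Its class is denoted $b(\bar x)$.

The shape of (H2) is borrowed from directed Jónsson terms [9]. The rules are stable under substitution. So $H$ is a finitary functor that preserves finite sets, $H\emptyset=\emptyset$, and the parameter tuple defines a natural transformation $H\to(-)^N$.

Fix an injective tuple $\bar x$ and omit it from the notation. Since $x_1\neq x_2$, the terms in (H1) and (H3) occur in no instance of (H2). So $a$ and $b$ consist of exactly those terms, and $a\ne b$. Call the other classes *ordinary*. Each ordinary class is one of the following:

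- a singleton;
- a pair $\{\tau_j(u,v,v),\tau_{j+1}(u,u,v)\}$ with $u\ne v$;
- a set $\{\tau_j(u,u,u):1\le j\le n\}$.

In particular, an ordinary class determines $u$, $v$ and the set $\{u,w,v\}$. It is a singleton if $w\notin\{u,v\}$.

Let $Q$ be the quotient of $H$ that identifies $a(\bar x)$ with $b(\bar x)$ for all $\bar x$. For $1<k<n$, let $H^k\subseteq H$ be the subfunctor of classes that have a representative whose symbol is not $\tau_k$.

**Lemma 6.** *$H$ is not extendable, but $Q$ and all $H^k$ are.*

*Proof.* We use Lemma 5. In each of these functors, a step consists of choosing a representative and weakly increasing its parameters and arguments. In $H^k$, the chosen symbol must differ from $\tau_k$.

For an injective $\bar x\in X^N$, we have in $HX^\flat$
$$\begin{aligned}a=\tau_1(\bot,x_1,x_2)&\preceq\tau_1(\bot,\top,\top)=\tau_2(\bot,\bot,\top)\\&\preceq\tau_2(\bot,\top,\top)=\tau_3(\bot,\bot,\top)\preceq\cdots\\&\preceq\tau_{n-1}(\bot,\top,\top)=\tau_n(\bot,\bot,\top)\preceq\tau_n(x_1,x_2,\top)=b.\end{aligned}\tag{2}$$
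So $H$ is not extendable.

Now let $s_0\preceq\dots\preceq s_m$ be a chain in $QX^\flat$ or $H^kX^\flat$ whose ends live on $X$. These functors preserve injections, so it suffices to show $s_0=s_m$. The parameters increase along the chain and lie in the antichain $X$ at both ends. They are therefore constant. By (H0), we may assume that they are distinct.

*Case 1: all $s_l$ are ordinary.* By the same reasoning, the outer arguments $u,v$ are constant and lie in $X$. Suppose a step changes the middle argument from $w$ to $w'\neq w$. Then $w'=\top$ or $w=\bot$.

If $w'=\top$, we reach a singleton class $\tau_j(u,\top,v)$ that no later step can change. So $s_m$ does not live on $X$. If $w=\bot$, then dually $s_0$ does not live on $X$. Both are contradictions, so the chain is constant.

*Case 2: some $s_l$ is $a$ or $b$.* It suffices to prove the following claim:

> If $s\in\{a,b\}$, $s\sqsubseteq t$, and $t$ lives on $X$, then $t=s$.

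The claim gives $s_m=s_l$. Exchanging $\bot$ and $\top$ reverses chains and fixes the elements that live on $X$, so it also gives $s_0=s_l$. As before, the parameters are constant along a chain from $s$ to $t$.

In $Q$, consider the set consisting of $a=b$ and the ordinary classes with an argument $\top$. It is closed under steps, and only $a$ in it lives on $X$. This proves the claim for $Q$.

In $H^k$, consider the set consisting of $a$, the classes $\tau_1(u,\top,v)$, and the classes $\tau_j(u,w,\top)$ with $j<k$. Again only $a$ in it lives on $X$. We check that it is closed under steps.

- A step from $a$ leads to $\tau_1(z,w,v)$ with $w\in\{x_1,\top\}$ and $v\in\{x_2,\top\}$.
- A class $\tau_1(u,\top,v)$ with $v\neq\top$ is a singleton. So a step from it leads to some $\tau_1(u',\top,v')$.
- No step changes the class $\tau_j(\top,\top,\top)$.
- For any other class $\tau_j(u,w,\top)$ with $j<k$, every representative has last argument $\top$ and index at most $k$. The index $k$ is forbidden, so a step leads to some $\tau_{j'}(u',w',\top)$ with $j'<k$.

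This proves the claim for $a$. The mirror argument proves it for $b$, using the classes $\tau_n(u,\top,v)$ and the classes $\tau_j(\top,w,v)$ with $j>k$. ∎

*Proof of Theorem 3.* Put
$$F_+=Q+H^2+H^3,\qquad F_-=F_++H.$$
By Lemma 6, $F_+$ is extendable and $F_-$ is not. Fix a cone with vertex $V$ over a diagram $D$.

Suppose the comparison maps of $Q$, $H^2$ and $H^3$ are surjective, and let $(h_d)\in\lim HD$. The image of this family in $\lim QD$ comes from one element of $QV$, represented by a term with some symbol $\tau_l$. So each $h_d$ either has a representative with symbol $\tau_l$, or is of the form $a(\bar x)$ or $b(\bar x)$. Choose $k\in\{2,3\}\setminus\{l\}$. Then all $h_d$ belong to $H^k$, so the family comes from $H^kV\subseteq HV$. Thus the comparison map of $H$ is surjective.

Suppose the comparison maps of $Q$ and $H^2$ are injective. Two distinct elements of $HV$ with the same projections would be equal in $QV$. They would then be $a(\bar x)$ and $b(\bar x)$, which both lie in $H^2V$, a contradiction. Thus the comparison map of $H$ is injective.

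For a nonempty diagram, the comparison map of a sum is injective exactly when those of all summands are. For a connected diagram, the same holds for surjectivity. This leaves two cases.

- *$D$ is the empty diagram.* Then $F_+V$ and $F_-V$ are both empty or both have at least two elements, so the claim holds.
- *Surjectivity, when $D$ has at least two components.* Both functors map naturally to the identity functor. So if $\lim D=\emptyset$, then $\lim F_\pm D=\emptyset$ and both comparison maps are surjective. If instead $(y_d)\in\lim D$, then $(\langle y_d,\dots,y_d\rangle)$ is a compatible family in each summand. Using different summands on different components shows that neither map is surjective. ∎

By (K1) and Theorem 3, **$H$ preserves 1/4-iso pullbacks**. We use this in Section 6.

The construction has two further consequences. The first extends [1, Thm. 4.11, Ex. 4.12], which show that length three does not suffice in (K2). The second shows that the theorem of [2] on greatest extensions does not hold for all extendable functors.

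**Corollary 7.** *(i) No fixed bound on the length $m$ suffices in (K2). (ii) Some finitary extendable functor has no greatest normal lax extension.*

*Proof.* (i) If $m<n-2$, any $m$ witnesses in $H$ lie in a common $H^k$. So $H$ satisfies the condition of (K2) for all these lengths, yet is not extendable.

(ii) Restrict normal lax extensions of $H^2$ and $H^3$ to $H^2\cap H^3$. This gives normal lax extensions $L_2$ and $L_3$. The element $s=\tau_2(\bot,\top,\top)=\tau_3(\bot,\bot,\top)$ lies in the intersection. The two parts of the chain (2) give $ia\mathrel{L_3(\le)}s$ and $s\mathrel{L_2(\le)}ib$. A lax extension $L$ containing both $L_2$ and $L_3$ therefore satisfies $(a,b)\in L(i^\circ\cdot{\le}\cdot i)=L1_X$. So it is not normal. ∎

## 6. Proof of Theorem 4

The implication (3)⇒(1) is Theorem 1.

Given a nonempty pullback, choose $Z'\subseteq Z$ meeting $C$. Then choose $X'\subseteq f^{-1}Z'$ and $Y'\subseteq g^{-1}Z'$ meeting every nonempty fibre of $f$ and $g$, respectively, over $Z'$. Call the pullback of $X'\to Z'\leftarrow Y'$ a *restriction*.

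**Lemma 8.** *A tame functor weakly preserves a nonempty pullback if and only if it weakly preserves all its finite restrictions.*

*Proof.* The restricted cospan is a retract of the original one: retract fibrewise over $Z'$, and send everything else to a fixed triple $x_0,\ fx_0=gy_0,\ y_0$ in the restriction. To amalgamate in the restriction, amalgamate in the original pullback and retract.

Conversely, every compatible pair lives on some finite restriction. It is compatible there because the functor preserves injections. ∎

### 6.1. Proof of (2)⇒(3)

Let $F$ be tame and weakly preserve $\mathcal K$. We name some finite pullbacks by listing their types:

- $I_k$ has one point of type $(2,0)$ and $k\geq 1$ points of type $(1,1)$.
- $V_k$ has one point each of types $(2,1)$ and $(1,0)$, and $k$ points of type $(1,1)$.
- $S_k$ has one point each of types $(2,1)$ and $(1,2)$, and $k$ points of type $(1,1)$.
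- $W_k$ has two points, of types $(k,1)$ and $(1,0)$, where $k\geq1$.

**Suppose $\kappa_1\ge1$ and $\kappa_2=\infty$.** By Lemma 8, $F$ weakly preserves $I_1$.

Given $k$, take a member of $\mathcal K$ as in the definition of $\kappa_2$ with $|A|>k^2$. Either some fibre of $f$ over $C$ has more than $k$ elements, or $|C|>k$. In the first case $W_k$ is a restriction. In the second case $V_0,\dots,V_k$ are restrictions, and $W_k$ is pasted from these by identifying points two at a time. So $F$ weakly preserves every $W_k$.

Now let $X$ be finite, let $ft$ live on $B$, and let $f^{-1}B\neq\emptyset$. For $y\notin f^{-1}B$, let $h:X\to\{0,1,2\}$ send $f^{-1}B$ to 0, $y$ to 1, and all other points to 2.

After identifying 1 with 2, the element $ht$ lives on $\{0\}$. By $I_1$, so does $ht$ itself, and hence so does its image under identifying 2 with 0. By $W_{|X|-1}$, the element $t$ lives on $X\setminus\{y\}$. By (T), it lives on $f^{-1}B$. By Lemma 8, $F$ weakly preserves all nonempty inverse images, and in particular $\mathcal V$.

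**Suppose $\kappa_1=\kappa_3=\infty$.** By the previous case we may assume $\kappa_2<\infty$. In a member with a point of type $({\ge}2,0)$ and $|A|>\kappa_2$, the map $f$ is injective on $A$, so $|C|=|A|$. Hence every $I_k$ is a restriction of a member of $\mathcal K$. So is every $S_k$, because $\kappa_3=\infty$. By Lemma 8, it remains to treat the finite members of $\mathcal I$ and $\mathcal S$.

For $\mathcal I$, let $f$ be bijective over $B\ne\emptyset$, and let $ft$ live on $B$. We use induction on $|X|$. The case of injective $f$ is automatic. Otherwise $f=f'e$, where $e$ identifies two points $y,y'\notin f^{-1}B$. By induction, $et$ lives on $e(f^{-1}B)$. By $I_{|X|-2}$, the element $t$ lives on $X\setminus\{y,y'\}$. Since $e$ is injective on that set, $t$ lives on $f^{-1}B$.

For $\mathcal S$, factor $f$ and $g$ into surjections that each identify two points. The pullback is then pasted from a grid of pullback squares. A point with several $f$-preimages has exactly one $g$-preimage, and vice versa. So in each square, the two maps of the cospan each identify exactly two points, and they do so over different points of $Z$. Each square is therefore some $S_k$. Weak pullbacks are closed under pasting, which finishes the proof. ∎

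### 6.2. An amalgamation lemma

Fix $N\ge2$. Call a finitary functor $F$ **based** if it comes with a natural transformation $c:F\to(-)^N$ under which every non-injective tuple $\bar x$ has exactly one preimage $\langle\bar x\rangle$. Then $F\emptyset=\emptyset$, so $F$ is tame. Moreover $\langle\bar x\rangle$ lives on the set of entries of $\bar x$. The functor $H$ of Section 5 is based.

Call a finite surjective pullback **special** if $|Z|<N$, or if exactly one point has a type other than $(1,1)$.

**Lemma 9.** *Every based functor that weakly preserves $\mathcal I$ embeds in a based functor that weakly preserves $\mathcal I$ and all special pullbacks.*

*Proof.* Let $F$ be such a functor. We adjoin amalgams in the manner of the small object argument. The main point is that no elements of $F$ get identified.

**Partial maps.** For a partial map $k:X\rightharpoonup T$, let $\hat k:X\to T+X$ agree with $k$ on its domain and be the identity elsewhere. Say that $k$ *determines* $p\in FX$ *with value* $s\in FT$ if $\hat kp=s$, viewing $FT$ as a subset of $F(T+X)$. In that case $k$ is defined on the entries of $c(p)$, and $c(s)=kc(p)$. We need two properties.

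**(D1)** Suppose $k$ determines $p$ with value $s$. If $\mu:T\to T'$ is a map and $k':X\rightharpoonup T'$ extends $\mu k$, then $k'$ determines $p$ with value $\mu s$. In particular, $k'p=\mu s$ if $k'$ is total.

Indeed, $\widehat{k'}$ is $\hat k$ followed by the map that acts as $\mu$ on $T$ and as $\widehat{k'}$ on $X$.

**(D2)** Suppose $k:X\to T$ is total and $kp$ lives on $B\ne\emptyset$. Then the restriction $k_B:X\rightharpoonup B$ of $k$ to $k^{-1}B$ determines $p$.

Indeed, let $\nu:B+X\to B+\{*\}$ collapse $X$. Then $\nu\widehat{k_B}$ is $k$ followed by the collapse of $T\setminus B$. So $\nu\widehat{k_B}p$ lives on $B$. Since $\nu$ is bijective over $B$, the element $\widehat{k_B}p$ lives on $B$ too.

**Reductions.** A *problem* is a special pullback together with a compatible pair $(p,q)$. Fix a problem. Write $c(p)=\bar x$ and $c(q)=\bar y$, and let $\bar e\in P^N$ have entries $(x_l,y_l)$.

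For $h:P\to T$, define $h_1:X\rightharpoonup T$ at exactly those $x$ for which $h$ is constant on $\pi_1^{-1}x$, with that constant as value. Define $h_2:Y\rightharpoonup T$ likewise. Say that $h$ *reduces to* $s\in FT$ if one of the following holds:

- **(R0)** $h\bar e$ is not injective, and $s=\langle h\bar e\rangle$.
- **(R1)** $h_1$ determines $p$ with value $s$.
- **(R2)** $h_2$ determines $q$ with value $s$.

In each case $c(s)=h\bar e$.

*Claim 1. A map $h$ reduces to at most one element.*

If $h\bar e$ is not injective, this holds because $F$ is based. Otherwise, suppose (R1) holds with value $s$ and (R2) with value $s'$.

If $|Z|<N$, then $fx_l=fx_{l'}$ for some $l\ne l'$, so $(x_l,y_{l'})\in P$. Since $h_1(x_l)$ and $h_2(y_{l'})$ are defined,
$$h(x_l,y_l)=h(x_l,y_{l'})=h(x_{l'},y_{l'}).$$
This contradicts the injectivity of $h\bar e$.

So we may write $Z=W+\{z\}$, $X=W+X_z$, $Y=W+Y_z$ and $P=W+X_z\times Y_z$. Both $h_1$ and $h_2$ extend $h|_W$.

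Suppose $h_1$ is defined somewhere on $X_z$ and $h_2$ somewhere on $Y_z$. Every row of $X_z\times Y_z$ meets every column. So all defined values of $h_1$ on $X_z$ and of $h_2$ on $Y_z$ coincide. Extend $h|_W$ to $\mu:Z\to T$ by sending $z$ to this common value. By (D1), $s=\mu fp=\mu gq=s'$.

Otherwise, by symmetry, assume that $h_2$ is nowhere defined on $Y_z$. Extend $h|_W$ to $\mu:Z\to T+\{*\}$ by $\mu(z)=*$. By (D1), $\mu fp=\mu gq=s'$, which lives on $T$. By (D2), $h|_W$ determines $p$. Both $\mu f$ and $h_1$ extend $h|_W$, so (D1) gives $s=s'$.

*Claim 2. If $h$ reduces to $s$, then $\mu h$ reduces to $\mu s$ for every $\mu:T\to T'$.*

This is clear for (R0). For (R1) it follows from (D1), since $(\mu h)_1$ extends $\mu h_1$. The case (R2) is symmetric.

*Claim 3. If $\mu:T\to T'$ is bijective over $B\ne\emptyset$, and $\mu h$ reduces to an element that lives on $B$, then $h$ is reducible.*

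In case (R0), the tuple $\mu h\bar e$ is non-injective and has its entries in $B$. So $h\bar e$ is non-injective.

In case (R1), put $k=(\mu h)_1$. By (D2) applied to $\hat k$, the restriction $k_B$ determines $p$. Let $j:B\to T$ be the inverse of $\mu$ over $B$. Then $h_1$ extends $jk_B$, so $h_1$ determines $p$ by (D1). The case (R2) is symmetric.

**The extension.** Up to isomorphism, the problems form a set. Obtain $F'T$ from $FT$ by adding a new element $[h]$ for each problem and each irreducible $h:P\to T$. For reducible $h$, let $[h]$ denote the element to which $h$ reduces.

By Claims 1 and 2, the rule $\mu[h]=[\mu h]$ makes $F'$ a finitary functor containing $F$. It is based via $c[h]=h\bar e$. The maps $\pi_1$ and $\pi_2$ reduce to $p$ and $q$, so $[\mathrm{id}_P]$ is an amalgam of $(p,q)$.

We check that $F'$ weakly preserves $\mathcal I$. Let $\mu$ be bijective over $B\neq\emptyset$, and let $\mu t$ live on $B$. If $t$ belongs to $F$, use the hypothesis on $F$. Otherwise $t=[h]$ with $h$ irreducible, and $\mu h$ is irreducible by Claim 3. For a retraction $\rho$ onto $B$, the equation $[\rho\mu h]=[\mu h]$ then forces $\rho\mu h=\mu h$. So $h$ maps into $\mu^{-1}B$, and $t$ lives on that set.

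The union of the chain $F\subseteq F'\subseteq F''\subseteq\cdots$ has the required properties. ∎

### 6.3. Proof of (1)⇒(2)

Suppose (2) fails. Then either $\kappa_1=0$, or both $\kappa_2$ and $\min(\kappa_1,\kappa_3)$ are finite. In each case we construct a tame functor that weakly preserves $\mathcal K$ and is not extendable.

**Case 1: $\kappa_1=0$.** Let $FX$ consist of the pairs $(x,\Gamma)$, where $x\in X$ and $\Gamma$ is a finite set of *edges*, that is, two-element subsets of $X$. Maps act by taking images and discarding collapsed edges.

For distinct $x,y,y'$, the element $(x,\{\{y,y'\}\})$ shows that $F$ does not weakly preserve $I_1$. By (K1), $F$ is not extendable.

Let $(x,\Gamma)$ and $(y,\Gamma')$ be compatible over a member of $\mathcal K$. Then $A\neq\emptyset$, so no point has type $({\ge}2,0)$. An edge of $\Gamma$ with an endpoint outside $A$ would therefore map to an edge with an endpoint outside $gY$. This contradicts compatibility, so all edges of $\Gamma$ lie in $A$.

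It follows that each edge of $\Gamma$ lifts to an edge on $P$ whose second projection is a single point (if $f$ collapses the edge) or an edge of $\Gamma'$ (otherwise). The same holds symmetrically for $\Gamma'$. One such lift for each edge, together with the point $(x,y)$, gives an amalgam.

**Case 2: $\kappa_2$ and $\min(\kappa_1,\kappa_3)$ are finite.** Choose $N\ge2$ larger than both. We first reduce to surjective pullbacks.

Let $F$ be based, and assume that $\kappa_1<N$ or that $F$ weakly preserves $\mathcal I$. Let $(p,q)$ be compatible over a member of $\mathcal K$. We claim that $p$ lives on $A$.

The entries of $c(p)$ lie in $A$. So the claim is clear if $A=X$ or $|A|<N$. Otherwise there is a point of type $({\ge}1,0)$ and $|A|>\kappa_2$, so $f$ is bijective over $C$. By (T), the element $fp=gq$ lives on $C$. If $F$ weakly preserves $\mathcal I$, the claim follows. If $\kappa_1<N$, then no point has type $({\ge}2,0)$. So $f$ is injective, and the claim follows again.

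Symmetrically, $q$ lives on $g^{-1}C$. So it suffices that $F$ weakly preserve, for each nonempty member of $\mathcal K$, the surjective pullback of
$$A\longrightarrow C\longleftarrow g^{-1}C.\tag{3}$$

*Case 2a: $\kappa_1<N$.* Consider the pairs $(\bar x,R)$, where $\bar x\in X^N$ and $R$ is a set of maps $\rho:X\to\{1,\dots,N\}$ with $\rho(x_l)=l$ for all $l$. These form a functor under
$$h(\bar x,R)=(h\bar x,\{\rho:\rho h\in R\}).$$
Let $F$ be the subfunctor of elements that live on finite sets. It is based, because $R$ must be empty when $\bar x$ is not injective.

Let $(\bar x,R)$ and $(\bar y,R')$ be compatible over a finite surjective pullback. Take the tuple with entries $(x_l,y_l)$ and the set
$$\{\rho\pi_1:\rho\in R\}\cup\{\sigma\pi_2:\sigma\in R'\}.$$
This is an amalgam. Indeed, the projections are surjective, and $\rho\pi_1=\sigma\pi_2$ implies $\rho=\theta f$ and $\sigma=\theta g$ for some $\theta$. In that situation compatibility gives $\rho\in R\iff\sigma\in R'$. By Lemma 8, $F$ weakly preserves all pullbacks (3).

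On the $(N+2)$-element set $\{x_1,\dots,x_N,y,y'\}$, let $R$ consist of the admissible maps $\rho$ with $\rho y\neq\rho y'$. This set is neither empty nor the set of all admissible maps, so $(\bar x,R)$ does not live on $\{x_1,\dots,x_N\}$. Identifying $y$ with $y'$ turns it into $(\bar x,\emptyset)$, which does. So $F$ does not weakly preserve $I_N$, and by (K1) it is not extendable.

*Case 2b: $\kappa_3<N$.* Apply Lemma 9 to the functor $H$ of Section 5, with $n=4$ and this $N$. The resulting functor $F$ contains $H$, so it is not extendable.

Consider a pullback (3). If one of its two maps is bijective, every functor preserves it. Otherwise, by the definition of $\kappa_3$, either $|C|<N$ or exactly one point has a type other than $(1,1)$. Each finite restriction is then special or consists of bijections. By Lemmas 8 and 9, $F$ weakly preserves (3). ∎

**Remark.** The two conditions of Theorem 1 are incomparable for tame functors. The finitary part of $\mathcal M$ satisfies (b) but not (a). The functor of quadruples with at most three distinct entries satisfies (a) but not (b), because $(x,x',y,y)$ and $(x,x,y,y')$ have no amalgam over $S_0$. So, up to equivalence, there are exactly two weakest sufficient pullback conditions for tame functors.
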